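# A short proof of the spectral shift formula for Euclidean Callias operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fürst extended Pushnitski's functional equation for spectral shift functions to non-Fredholm Callias operators in odd dimensions. We give a self-contained proof that uses neither his principal trace formula nor the Potapov–Skripka–Sukochev estimate. The relevant trace is invariant under dilation of the potential, so it equals its semiclassical limit. The functional equation is then an integration over momentum. The proof needs only one derivative of the potential. It also gives the optimal integrability weights, which correct the original ones for small values of the regularity parameter.

## 1. Statement and background

Let $d\ge3$ be odd, and let $\gamma_1,\dots,\gamma_d$ be Hermitian $r\times r$ matrices with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. (In [F2], $\gamma_j=ic_j$.) Write $\operatorname{tr}$ for the partial trace over $\mathbb C^r$, $\operatorname{Tr}$ for the operator trace, and $\|\cdot\|_p$ for the norm of the Schatten class $S^p$. Put $\kappa=\operatorname{tr}(\gamma_1\cdots\gamma_d)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

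Let $A_0$ be self-adjoint in a separable Hilbert space $H$. Put $w=\langle A_0\rangle$, and let $H_\beta$ be the space with norm $\|w^\beta\cdot\|$. For $x\in\mathbb R^d$ let $A(x)=A_0+B(x)$, with $B(x)$ symmetric on $H_1$. Fix $\alpha\ge1$, put $\sigma=d(\alpha-1)/2$, and fix an integer $N>\sigma$. We assume:

**(H1)** For $-2N\le\beta\le2N+1$, the function $w^\beta Bw^{-\beta-1}$ is strongly $C^1$, it and its gradient are bounded, and
$$\sup_x\|w^\beta B(x)w^{-\beta}(A_0^2+\Lambda)^{-1/2}\|\to0\qquad(\Lambda\to\infty).$$

**(H2)** For some $\delta>0$ and all $|\beta|\le2N$, with $\partial_{\rm rad}$ the radial derivative,
$$\|w^\beta\,\nabla B(x)\,w^{-\beta-\alpha}\|_d\lesssim\langle x\rangle^{-1},\qquad \|w^\beta\,\partial_{\rm rad}B(x)\,w^{-\beta-\alpha}\|_d\lesssim\langle x\rangle^{-1-\delta}.$$

These follow from [F2, Hypothesis 3.2] by interpolation in $\beta$. Put $D=\sum\gamma_j\partial_j+A$ and $V=\sum\gamma_j\partial_jB$. By the Kato–Rellich theorem,
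$$D^*D=-\Delta+A^2-V,\qquad DD^*=-\Delta+A^2+V$$
on the domain of $-\Delta+A_0^2$. Define
$$T(f)=\operatorname{tr}\big(f(D^*D)-f(DD^*)\big),\qquad J_x(f)=\frac1{d!}\,\partial_s^d\Big|_{s=0}f\big(A(x)^2+sV(x)\big).$$
The Taylor coefficient $J_x(f)$ is written as a multiple operator integral in [F2].

**Test functions.** Fix $q\in(d+\frac12,d+1]$ and $\psi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put $f_0=\psi_0f$ and, for $j\ge1$,
$$f_j(\lambda)=1_{\lambda>0}\,(\psi_0(\lambda)-\psi_0(2\lambda))\,f(2^j\lambda).$$
Let $\mathcal F$ be the class of $f$ with
$$\|f\|_{\mathcal F}=\sum_{j\ge0}2^{j\sigma}\|f_j\|_{W^{q,2}}<\infty .$$

**Theorem.** *Assume (H1) and (H2). For $f\in\mathcal F$, the operators $J_x(f)$ and $T(f)$ are trace class. There are unique functions*
$$\eta\in\langle\lambda\rangle^{\alpha d/2}L^1(\mathbb R_+),\qquad \xi\in\langle\lambda\rangle^{(\alpha+1)d/2}L^1(\mathbb R_+)$$
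*such that, for all $f\in\mathcal F$,*
$$\int_{\mathbb R^d}\operatorname{Tr}J_x(f)\,dx=\int_0^\infty f^{(d)}\eta\,d\lambda,\tag{1}$$
$$\operatorname{Tr}T(f)=\int_0^\infty f^{(d)}\xi\,d\lambda.\tag{2}$$
*They satisfy*
$$\xi(\lambda)=-\frac{(\frac{d-1}2)!}{\pi^{(d+1)/2}(d-1)!}\int_0^\lambda(\lambda-\mu)^{d/2-1}\eta(\mu)\,d\mu.\tag{3}$$
*If $B(0)=0$, both are unchanged when $B$ is replaced by $(1-\phi)B$ with real $\phi\in C_c^\infty(\mathbb R^d)$.*

Uniqueness is immediate, since every function in $C_c^\infty(0,\infty)$ is $f^{(d)}$ for some $f\in\mathcal F$.

### Previous work

The Fredholm index formula is due to Callias [C]. The case $d=1$ of (3) is due to Pushnitski [P]; see also [CGPST]. For $d\ge3$, (3) is the main theorem of Fürst [F2, Theorem 3.14], and his is the only proof I know. It combines:

- the heat trace formula of the separate paper [F1], recently extended to hyperbolic space in [K];
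- the multilinear estimate of Potapov, Skripka and Sukochev [PSS];
- a theory of weighted multiple operator integrals;
- a separate construction of a spectral shift function $\Xi$ of order $d+1$ for $(D^*D,DD^*)$.

### What is new

The proof below uses none of these, and quotes only textbook results. We construct only $\eta$, define $\xi$ by (3), and deduce (2) from the exact semiclassical formula
$$\operatorname{Tr}T(f)=-\frac2{(2\pi)^d}\iint\operatorname{Tr}J_x\big(f(|p|^2+\cdot)\big)\,dx\,dp.\tag{4}$$
We do not need the further assumptions of [F2]: $2N+1$ derivatives of $B$, the $S^{d-\delta}$ condition, and asymptotic translation invariance.

Two corrections to [F2] come with this.

First, the weights there are stated in terms of $N$. Section 7 derives [F2, Theorem 3.14] as printed whenever $2N\ge(\alpha+1)d$, and shows that its weights fail for every smaller $N$. Our theorem covers all admissible $N$.

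Second, [F2, Theorem 2.20] asserts absolute continuity before integration in $x$. This fails for $1\times1$ matrices (compare [AP]). Section 4 proves absolute continuity after integration.

I borrow the Clifford trace cancellation from [C], the separation of the radial derivative and the use of resolvent powers from [F1], invariance under local perturbations from [GS], and the degree rescaling from [G]. The positivity behind Lemma 1 is that of Stahl [St] and Heinävaara [H]; see also [DLV, PS]. We prove the needed form directly.

## 2. A trace estimate

For bounded self-adjoint $S$, put $Y(t)=e^{itS}Ye^{-itS}$ and
$$I_t(Y_1,\dots,Y_n)=\int_{0\le s_1\le\dots\le s_n\le1}Y_1(ts_1)\cdots Y_n(ts_n)\,e^{itS}\,ds.$$
Duhamel's expansion reads $e^{it(S+Y)}=\sum_n(it)^nI_t(Y,\dots,Y)$. Let $P_\lambda$ be the projection onto $\ker(S-\lambda)$.

**Lemma 1.** *For $Y=Y^*\in S^d$ there is a measure $\nu_Y$ on the convex hull of the spectrum of $S$ with*
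$$\operatorname{Tr}I_t(\underbrace{Y,\dots,Y}_d)=\int e^{it\lambda}\,d\nu_Y,\qquad\|\nu_Y\|\le\frac{\|Y\|_d^d}{d!}.$$
*Its singular part is $\frac1{d!}\sum_\lambda\operatorname{Tr}(P_\lambda YP_\lambda)^d\,\delta_\lambda$.*

*Proof. Step 1: the measure for matrices.* Let $\Theta_n(\zeta)=\operatorname{Tr}(Y(\zeta-S)^{-1})^n$. Expanding $\log\det(\zeta-S-sY)$ in $s$ shows that, for entire $F$, the coefficient of $s^n$ in $\operatorname{Tr}F(S+sY)$ is $\frac1{2\pi in}\oint F'\Theta_n\,d\zeta$. For $n\ge2$ put
$$m_n(\lambda)=\frac1n\sum_{e>\lambda}\operatorname{Res}_{\zeta=e}(\zeta-\lambda)^{n-2}\Theta_n(\zeta).$$
This vanishes outside the convex hull of the spectrum, because $\Theta_n=O(\zeta^{-n})$.

Take $F=e^{t\lambda}$ with $t>0$, and expand $\Theta_n$ in partial fractions. The poles of order $n$ have coefficients $\operatorname{Tr}(P_eYP_e)^n$. At the poles of order $k<n$, use
$$F^{(k)}(e)=\int_{-\infty}^eF^{(n)}(\lambda)\frac{(e-\lambda)^{n-k-1}}{(n-k-1)!}\,d\lambda.$$
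The coefficient of $s^n$ becomes $\int F^{(n)}d\nu^{(n)}$, where
$$n!\,\nu^{(n)}=\sum_e\operatorname{Tr}(P_eYP_e)^n\,\delta_e+n(n-1)\,m_n(\lambda)\,d\lambda.$$
By analytic continuation in $t$, the measure $\nu_Y=\nu^{(d)}$ has the required Fourier transform. Dividing by $t^n$ and letting $t\to0$ also gives
$$\operatorname{Tr}Y^n=\operatorname{Tr}Y_0^n+n(n-1)\int m_n\,d\lambda,\qquad Y_0=\sum_eP_eYP_e.\tag{5}$$

*Step 2: positivity.* Fix $\lambda$ outside the spectrum, and shift $S$ so that $\lambda=0$. For $\operatorname{Im}b>0$, the matrix $S^{-1}(b-Y)$ has no real eigenvalue $z$, since $b$ would then be an eigenvalue of the Hermitian matrix $Y+zS$. So the sum $\Phi(b)$ of its eigenvalues in the upper half-plane is holomorphic, and $\operatorname{Im}\Phi\ge0$.

For real $|b|>\|Y\|$, the matrix $b-Y$ is definite, so $S^{-1}(b-Y)$ has real spectrum. The Herglotz measure $\rho_\lambda\ge0$ of $\Phi$ is therefore supported in $[-\|Y\|,\|Y\|]$.

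The eigenvalues are $b/\zeta$, where $\det(\zeta-S-\zeta Y/b)=0$. For $b=iy$ with $y$ large, those in the upper half-plane come from the roots $\zeta$ near positive eigenvalues of $S$. With a contour around these in the right half-plane, integration by parts gives
$$\Phi(b)=\frac1{2\pi i}\oint\frac b\zeta\,d\log\det(\zeta-S-\zeta Y/b)=c_0b+c_1-\sum_{n\ge2}m_n(\lambda)\,b^{1-n}.$$
Comparison with the Herglotz representation yields $m_n(\lambda)=\int v^{n-2}\,d\rho_\lambda(v)$.

Let $p$ be a polynomial with $p(0)=p'(0)=0$ and $p''(v)\ge d(d-1)|v|^{d-2}$ on $[-\|Y\|,\|Y\|]$. Then $p(v)\ge|v|^d$ there, and (5) gives
$$d!\,\|\nu_Y\|\le\operatorname{Tr}p(Y_0)+\iint p''\,d\rho_\lambda\,d\lambda=\operatorname{Tr}p(Y).$$
Letting $p\to|v|^d$ in $C^2$ proves the bound for matrices.

*Step 3: the general case.* Compress $S$ and $Y$ by finite-rank projections increasing to $1$. The Fourier transforms converge, so a weak limit point of the measures is the required $\nu_Y$. The map $Y\mapsto\nu_Y$ is a bounded homogeneous polynomial. By polarization it is continuous in total variation.

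By the mean ergodic theorem in the reflexive space $S^d$, $Y$ is a limit of operators $Y'=Y_0+i[S,Z]$, where $Z=Z^*\in S^d$ and $Y_0$ is fixed and commutes with $S$. Since $Y_0$ is compact, $Y_0=\sum P_\lambda YP_\lambda$. So $\nu_{Y_0}$ is the atomic measure in the statement.

Each term in the Fourier transform of $\nu_{Y'}-\nu_{Y_0}$ contains a factor $i[S,Z](ts_j)=t^{-1}\partial_{s_j}Z(ts_j)$. Integrating in $s_j$ shows that the term is $O(1/|t|)$. Hence $\nu_{Y'}-\nu_{Y_0}$ has an $L^2$ density, and its limit $\nu_Y-\nu_{Y_0}$ is absolutely continuous. ∎

## 3. Preliminaries

Below, $\Lambda\ge\Lambda_0$, where $\Lambda_0\ge4$ is large and depends only on the bounds in (H1) and (H2). Put $\Lambda_j=2^j\Lambda_0$. Implied constants do not depend on $x$ or $\Lambda$.

**Test functions.** Sobolev embedding gives
$$|f^{(d)}(\lambda)|\lesssim\|f\|_{\mathcal F}\,\langle\lambda\rangle^{-(\alpha+1)d/2}\qquad(\lambda\ge0).\tag{6}$$
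By truncation and mollification, $C_c^\infty$ is dense in $\mathcal F$.

For any fixed $z\ge3$ and $m_0\ge N$, the *resolvent powers* $(z+\lambda)^{-m}$, $m\ge m_0$, also span a dense subspace. Indeed, with $v=(z+\lambda)^{-1}$ we have $\|v^{m_0}\varphi(v)\|_{\mathcal F}\lesssim\|\varphi\|_{C^{d+1}[0,1]}$, and Weierstrass's theorem applies.

Put $u_\Lambda(\lambda)=(1+\lambda/\Lambda)^{-N}$, and fix $\tau>0$ with $2(d+1)\tau<q-d-\frac12$. Write $F(u)=\int\widehat F(t)e^{itu}dt$. The change of variable $f_j=F_j\circ u_{\Lambda_0}$ and the Cauchy–Schwarz inequality give
$$f=\sum_jF_j\circ u_{\Lambda_j}\ \text{ on }[-1,\infty),\qquad\sum_j\Lambda_j^\sigma\int\langle t\rangle^{d+2(d+1)\tau}|\widehat F_j(t)|\,dt\lesssim\|f\|_{\mathcal F}.\tag{7}$$

**Sharing the radial decay.** We may assume $\delta\le1/\alpha$. Interpolating the operator norm bounds in (H1) and (H2) gives
$$\langle x\rangle^\delta\,\|w^\beta\,\nabla B(x)\,w^{-\beta-2+1/\alpha}\|\lesssim1\qquad(|\beta|\le2N).\tag{8}$$
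Put $\theta=\tau\delta/(d+1)$, and define the $d\times d$ matrix
$$g(x)=\langle x\rangle^{-\theta}(1+xx^{\mathsf T})^{(d+1)\theta/2}.$$
It multiplies the radial direction by $\langle x\rangle^{d\theta}$ and the other directions by $\langle x\rangle^{-\theta}$. Hence
$$\det g=\langle x\rangle^\theta,\qquad\|w^\beta(g\nabla B)w^{-\beta-\alpha}\|_d\lesssim\langle x\rangle^{-1-\theta}\in L^d(\mathbb R^d).\tag{9}$$

**Counting orders.** Fix $a\in(\alpha-1,\alpha)$ with $da\le2N$. Consider a scale of Hilbert spaces $\mathcal K_\beta$, $|\beta|\le2N$. Call an operator

- *smoothing* if it maps $\mathcal K_\beta\to\mathcal K_{\beta+b}$ with norm $\lesssim1$ for $0\le b\le2$;
- a *$K$-factor* if it maps $\mathcal K_{\beta+a}\to\mathcal K_\beta$ with $S^d$ norm $\lesssim K$.

**Lemma 2.** *A product, in any order, of $m\ge N$ smoothing operators and $l$ $K$-factors, $1\le l\le d$, has $S^{d/l}(\mathcal K_0)$ norm $\lesssim K^l$.*

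*Proof.* Take $b=la/m\le2$ in each smoothing operator and use Hölder's inequality. Only finitely many indices $\beta$ occur, and all lie in $[-la,la]\subset[-2N,2N]$. ∎

Our scales will use the weight $\omega=w/\sqrt\Lambda$.

## 4. The function $\eta$

Fix $x$, and write $S=A(x)^2$, $V=V(x)$ and $\varrho=(\Lambda+S)^{-1}$. By (H1) and a Neumann series, $w^\beta\varrho w^{-\beta}$ is $(A_0^2+\Lambda)^{-1}$ times an operator of norm at most $2$, for $|\beta|\le2N$.

So on the scale with norms $\|\omega^\beta\cdot\|$, the operator $\Lambda\varrho$ is smoothing and $V\varrho$ is a $K_\Lambda$-factor, where
$$K_\Lambda=\Lambda^{\alpha/2-1}\max_\beta\|V_\beta\,\phi_\Lambda\|_d,\qquad V_\beta=w^\beta Vw^{-\beta-\alpha},\qquad\phi_\Lambda=\omega^{\alpha-a}\Lambda(A_0^2+\Lambda)^{-1}.$$
The maximum is over the finitely many $\beta$ used in Lemma 2.

Since $0<\alpha-a<2$, we have $\sum_j\phi_{\Lambda_j}^2\lesssim1$. Interpolating between $S^2$ and the operator norm gives $\sum_j\|Y\phi_{\Lambda_j}\|_d^d\lesssim\|Y\|_d^d$. Thus
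$$\sum_j\Lambda_j^{d-\alpha d/2}K_{\Lambda_j}^d\lesssim\max_\beta\|V_\beta\|_d^d.\tag{10}$$

The operator $X(s)=u_\Lambda(S+sV)=\sum s^lX_l$ is holomorphic and bounded near $s=0$, uniformly in $\Lambda$. By Lemma 2, $\|X_l\|_{d/l}\lesssim K_\Lambda^l$ for $1\le l\le d$. Duhamel's expansion about $X_0$ gives
$$J_x(F\circ u_\Lambda)=\sum_{n=1}^d\ \sum_{\substack{l_1+\dots+l_n=d\\ l_i\ge1}}\int\widehat F(t)\,(it)^nI_t(X_{l_1},\dots,X_{l_n})\,dt.\tag{11}$$
Each $I_t$ here has trace norm $\lesssim K_\Lambda^d\lesssim\Lambda^\sigma$. So (7) shows that, for $f\in\mathcal F$, the series for $f(S+sV)$ may be differentiated termwise and $\|J_x(f)\|_1\lesssim\|f\|_{\mathcal F}$.

**A measure for each $x$.** Let $\varphi\in C_c^\infty(-1,\Lambda)$, and let $f$ be its $d$-fold primitive vanishing near $+\infty$. Cut $f$ off smoothly between $-\Lambda/2$ and $-\Lambda/4$, which does not change $J_x(f)$. Write the result as $F\circ u_\Lambda$. With $M=\Lambda^{d-1/2}\|\varphi\|_{L^2}$, the chain rule gives
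$$\|F\|_{W^{d,2}}\lesssim M,\qquad F^{(d)}\circ u_\Lambda=(u_\Lambda')^{-d}\varphi+O(M).$$
The terms of (11) with $n<d$ therefore have trace $O(K_\Lambda^dM)$. By Lemma 1, the term with $n=d$ has trace $\int F^{(d)}d\nu_{X_1}$. Hence
$$\operatorname{Tr}J_x(f)=\int\big((u_\Lambda')^{-d}\varphi\big)\circ u_\Lambda^{-1}\,d\nu_{X_1}+O\big(K_\Lambda^d\Lambda^{d-1/2}\|\varphi\|_{L^2}\big).$$
The error is linear in $\varphi$, so it has an $L^2$ density, whose $L^1(-1,\Lambda)$ norm is $\lesssim\Lambda^dK_\Lambda^d$. There is thus a Radon measure $\nu_x$ on $(-1,\infty)$ with
$$\operatorname{Tr}J_x(f)=\int f^{(d)}d\nu_x,\qquad|\nu_x|((-1,\Lambda))\lesssim\Lambda^dK_\Lambda^d.\tag{12}$$
It is supported in $[0,\infty)$, because $J_x(f)=0$ if $f$ vanishes near $[0,\infty)$. By (10), (6) and density, the identity in (12) holds on all of $\mathcal F$.

Since $P_\lambda X_1P_\lambda=u_\Lambda'(\lambda)P_\lambda VP_\lambda$, Lemma 1 also gives
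$$\nu_x^{\rm sing}=\frac1{d!}\sum_\lambda\operatorname{Tr}(P_\lambda VP_\lambda)^d\,\delta_\lambda.\tag{13}$$

**Integration in $x$.** A product of an odd number of $\gamma_j$ that omits some index has trace zero, since it anticommutes with the omitted matrix. Therefore
$$\operatorname{tr}J_x\big((\Lambda+\cdot)^{-1}\big)=-\kappa\sum_{\pi\in\mathfrak S_d}\operatorname{sgn}\pi\ \varrho\,(\partial_{\pi(1)}B)\,\varrho\cdots(\partial_{\pi(d)}B)\,\varrho.\tag{14}$$
This expression and its $\Lambda$-derivatives are alternating in the $\partial_jB$. By density of resolvent powers, replacing $\nabla B(x)$ by $g(x)\nabla B(x)$ in $V$ multiplies $\nu_x$ by $\det g(x)\ge1$. Apply (10) and (12) after this replacement. Then (9) gives
$$\int\langle\lambda\rangle^{-\alpha d/2}\,d|\nu_x|\lesssim\langle x\rangle^{-d-d\theta}.\tag{15}$$

The function $x\mapsto\operatorname{Tr}J_x(f)$ is measurable for resolvent powers, hence for all $f\in\mathcal F$. So $\nu=\int\nu_x\,dx$ is defined, and $\langle\lambda\rangle^{-\alpha d/2}\nu$ is finite. To prove (1), it remains to show that $\nu$ is absolutely continuous.

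**Lemma 3.** *Let $Z\subset\mathbb R$ be a null set. For almost every $x$, each eigenvector $\psi$ of $A(x)$ with eigenvalue in $Z$ satisfies $\langle\psi,\partial_jB(x)\psi\rangle=0$ for all $j$.*

*Proof.* Take $j=1$, say. Let $\Sigma$ be the set of $(x,e,\psi)\in\mathbb R^d\times Z\times H_1$ with $A(x)\psi=e\psi$ and $\langle\psi,\partial_1B(x)\psi\rangle\ne0$. For two points of $\Sigma$,
$$(e-e')\langle\psi,\psi'\rangle=\sum_i(x_i-x_i')\int_0^1\big\langle\psi,\partial_iB(x'+t(x-x'))\psi'\big\rangle\,dt.$$
Each point of $\Sigma$ has a neighbourhood on which these integrals are bounded and the first is bounded away from zero. There, $x$ is a Lipschitz function of $(e,x_2,\dots,x_d)\in Z\times\mathbb R^{d-1}$, so $x$ ranges over a null set. Countably many such neighbourhoods cover $\Sigma$. ∎

Let $Z'$ be a bounded Borel null set, and apply the lemma to $Z=\{e:e^2\in Z'\}$. For almost every $x$ and all $\lambda\in Z'$, the operator $P_\lambda VP_\lambda$ maps each of the spaces $\ker(A(x)\mp\sqrt\lambda)$ into the other. For $\lambda=0$ it vanishes. Since $d$ is odd, its $d$-th power has trace zero.

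By (13), $\nu_x(Z')=0$ for almost every $x$. Thus $\nu=\eta\,d\lambda$, and (1) is proved.

## 5. The operator $T(f)$ is trace class

On $\mathcal K=L^2(\mathbb R^d;\bigwedge\mathbb C^d\otimes H)$, put $E=\sum(e_j\wedge)\,\partial_jB$ and
$$L_h=-h^2\Delta+A^2+hE+hE^*,\qquad0<h\le1.$$
Use the Clifford matrices $\widehat\gamma_j=(e_j\wedge)+(e_j\wedge)^*$. Up to a dilation, $L_h$ is the corresponding operator $DD^*$ for the potential $A(hx)$. In particular $L_h\ge0$.

Let $\Pi_k$ and $Q_k$ project onto forms of degree $k$ and of degree at most $k$. Write $X_{jk}=\Pi_jX\Pi_k$, and identify forms of degree $0$ and of degree $d$ with functions. Then
$$T(f)=-2\kappa\,f(L_1)_{d0}.\tag{16}$$

To see this, let $f$ be a resolvent power with $z$ large. The Neumann series in $V$ gives $f(DD^*)=\sum_I\gamma_I\otimes Y_I$. Here $\gamma_I$ is the ordered product over $I\subset\{1,\dots,d\}$, and $Y_I$ does not depend on the choice of Clifford matrices. The choice $-\gamma$ gives $f(D^*D)$, so $T(f)=-2\kappa Y_{\{1,\dots,d\}}$. The choice $\widehat\gamma$ gives $Y_{\{1,\dots,d\}}=f(L_1)_{d0}$. Uniform approximation extends (16) to $\mathcal F$.

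**Proposition 4.** *Uniformly in $0<h\le1$,*
$$\|\langle x\rangle^\theta f(L_h)_{d0}\|_1\lesssim\|f\|_{\mathcal F}.$$

*Proof.* Let $G$, $G_1$, $G_2$ be the maps induced on forms by the matrices $g$, $\langle x\rangle^{\delta/(d+1)}$ and $(1+xx^{\mathsf T})^{\delta/2}$. They commute, and
$$G=(G_2G_1^{-1})^\tau,\qquad 1\le G_i\le\langle x\rangle^\delta.$$
Give $\mathcal K_\beta$ the norm $\|G\omega^\beta\cdot\|$. Since $G=1$ in degree $0$ and $G=\langle x\rangle^\theta$ in degree $d$, we must bound $f(L_h)_{d0}$ in $S^1(\mathcal K_0)$.

*Step 1: resolvents.* Put
$$L^0=-h^2\Delta+A_0^2,\qquad R=(\Lambda+L_h)^{-1},\qquad R'=(\Lambda+L_h-hE)^{-1}.$$
Conjugation by $G$ changes $-h^2\Delta$ by a first-order operator in $h\nabla$ with bounded coefficients. It replaces $\nabla B$ by $g\nabla B$ in $E$, and by $g^{-1}\nabla B$ in $E^*$. Note that $\|g^{\pm1}\|\le\langle x\rangle^\delta$.

By (H1) and (8), the conjugates of $L_h$ and $L_h-hE$ by $Gw^\beta$ are therefore $L^0$ plus perturbations of relative bound zero, uniformly in $h$. So the conjugates of $R$ and $R'$ are $(L^0+\Lambda)^{-1}$ times operators of norm at most $2$. The same holds with $1$, $G_1$ or $G_2$ in place of $G$. The inverses on these different spaces are consistent, because all are given by one Neumann series in the Fourier multiplier $(L^0+\Lambda)^{-1}$.

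It follows that $\Lambda R$ is smoothing. Also, with $p=-i\nabla$, the map $hER':\mathcal K_{\beta+a}\to\mathcal K_\beta$ is represented on $\mathcal K$ by
$$h\Lambda^{\alpha/2-1}\,\big(w^\beta GEG^{-1}w^{-\beta-\alpha}\big)\,\langle hp/\sqrt\Lambda\rangle^{-(2-\alpha+a)}\tag{17}$$
times a uniformly bounded operator.

We use the Kato–Seiler–Simon inequality $\|Y(x)\varphi(p)\|_d\le\|Y\|_{L^d(S^d)}\|\varphi\|_{L^d}$. As in the scalar case [Si, Theorem 4.1], it follows by interpolation between the Hilbert–Schmidt and operator norms. Since $2-\alpha+a>1$, the last factor in (17) has $L^d$ norm $O(\sqrt\Lambda/h)$. By (9), $hER'$ is a $K$-factor with $K=\Lambda^{(\alpha-1)/2}$.

*Step 2: blocks of $X=(\Lambda R)^N$.* The operator $R'$ does not raise degree. Iterating $R=R'-R\,hER'$ therefore gives
$$R_{jk}=\Pi_jR(-hER')^l\Pi_k\qquad(0\le l\le j-k).$$
For $j>k$, write $X_{jk}$ as a sum of products of $N$ blocks of $\Lambda R$. In each product, the upward steps in degree total at least $j-k$. So we can use the last formula to insert exactly $j-k$ factors $hER'$. The projections are harmless, and Lemma 2 gives
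$$\|X_{jk}\|_{S^{d/(j-k)}(\mathcal K_0)}\lesssim K^{j-k}.\tag{18}$$
Inserting fewer factors in the blocks $X_{jk'}$ with $k'<k$ shows that the same bound holds for $\Pi_jXQ_k$.

*Step 3: unitary groups.* Put $U_k(t)=\exp(itQ_kXQ_k)$, which is unitary on $\mathcal K$. The $G_i$ have bounded first and second derivatives. Together with (8), this shows that
$$[G_i,\Lambda R]=-\Lambda R\,[G_i,L_h]\,R$$
is uniformly bounded on $\mathcal K$. Hence $\|[G_i,U_k(t)]\|\lesssim|t|$.

Since $G_i\ge1$, we get $\|G_iU_k(t)G_i^{-1}\|\lesssim\langle t\rangle$. Taking adjoints gives the same bound for the weight $G_i^{-1}$. Now interpolate between the weights $G_2$, $G_1^{-1}$ and $1$, with exponents $\tau$, $\tau$ and $1-2\tau$:
$$\|U_k(t)\|_{\mathcal K_0\to\mathcal K_0}\lesssim\langle t\rangle^{2\tau}.\tag{19}$$

*Step 4: the corner.* For $k<d$, Duhamel's formula gives
$$\Pi_de^{itX}Q_k=i\sum_{j>k}\int_0^t\big(\Pi_de^{i(t-s)X}Q_j\big)\big(\Pi_jXQ_k\big)U_k(s)\,ds.$$
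Downward induction on $k$, using (18) and (19), yields
$$\|\Pi_de^{itX}Q_k\|_{S^{d/(d-k)}(\mathcal K_0)}\lesssim K^{d-k}\langle t\rangle^{(d-k)(1+2\tau)+2\tau}.$$
For $k=0$ the right side is $\Lambda^\sigma\langle t\rangle^{d+2(d+1)\tau}$. Since $X=u_\Lambda(L_h)$, (7) finishes the proof. ∎

## 6. The functional equation

Define $\xi$ by (3). Fubini's theorem gives $\xi\in\langle\lambda\rangle^{(\alpha+1)d/2}L^1$.

The constant in (3) equals $-2(4\pi)^{-d/2}/\Gamma(d/2)$. So for resolvent powers, (1) and polar coordinates in $p$ show that $\int f^{(d)}\xi$ is the right side of (4). Both sides of (2) are continuous on $\mathcal F$, by (6) and Proposition 4. It therefore suffices to prove (4) for $f=(z+\lambda)^{-m}$, with one $z\ge3$ and all large $m$.

### Step 1: smooth matrix potentials

Suppose that $\dim H<\infty$, and that $A$ is smooth and homogeneous of degree $0$ outside a ball.

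*Invariance.* Perturb $A$ to $A+sW$, with $W=W^*\in C_c^\infty$. Put $R_-=(z+D^*D)^{-1}$ and $R_+=(z+DD^*)^{-1}$. Each term of $\partial_sR_\pm^m$ contains $W$ and has order $-2m-1<-d$, so it is trace class. By cyclicity,
$$\operatorname{Tr}\partial_sR_-^m=-m\operatorname{Tr}W(DR_-^{m+1}+R_-^{m+1}D^*),$$
$$\operatorname{Tr}\partial_sR_+^m=-m\operatorname{Tr}W(R_+^{m+1}D+D^*R_+^{m+1}).$$
These are equal, because $DR_-=R_+D$ and $R_-D^*=D^*R_+$. So $\operatorname{Tr}T(f)$ does not depend on $s$. Taking $W(x)=A(hx)-A(x)$, we obtain
$$\operatorname{Tr}T(f)=-2\kappa\operatorname{Tr}f(L_h)_{d0}\qquad(0<h\le1).\tag{20}$$

*The limit $h\to0$.* Let $\deg$ be the degree operator. Then
$$h^{-\deg}L_hh^{\deg}=-h^2\Delta+M_h,\qquad M_h=A^2+E+h^2E^*.$$
This conjugation contributes a factor $h^d$ to the $(d,0)$ block, and dilation about $x$ contributes $h^{-d}$. So the continuous kernel of $f(L_h)_{d0}$ at $(x,x)$ equals the $(d,0)$ block of the kernel of
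$$\big(z-\Delta_y+M_h(x+hy)\big)^{-m}$$
at $(0,0)$.

Take $z>c=\sup_{h,x}\|M_h(x)\|$. The kernel of $(z-\Delta)^{-1}$ is positive, so the Neumann series in $M_h$ is dominated by $(z-c-\Delta)^{-m}(0,0)<\infty$. By dominated convergence, the diagonal kernel tends boundedly to
$$(2\pi)^{-d}\int\big[(z+|p|^2+A(x)^2+E(x))^{-m}\big]_{d0}\,dp.$$
By (14) and its derivatives in the spectral parameter, $\kappa$ times this integrand is $\operatorname{tr}J_x(f(|p|^2+\cdot))$.

By Proposition 4, the region $|x|>n$ contributes $O(n^{-\theta})$ to the trace in (20), uniformly in $h$. Letting $h\to0$ and then $n\to\infty$ proves (4).

### Step 2: continuity in the potential

Say that $B_n\to B$ if (H1) and (H2) hold uniformly in $n$ and, for every $x$ and every $\beta$ in the stated ranges,

- $w^\beta B_n(x)w^{-\beta-1}\to w^\beta B(x)w^{-\beta-1}$ strongly;
- $w^\beta\nabla B_n(x)w^{-\beta-\alpha}\to w^\beta\nabla B(x)w^{-\beta-\alpha}$ in $S^d$.

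We claim that both sides of (4) then converge, for $f=(\Lambda_0+\lambda)^{-m}$ with $m\ge N$.

As in Step 2 of Proposition 4, $f(L_1)_{d0}$ is a finite sum of products of $d$ operators of the form (17) and of bounded operators. The former converge in $S^d$, by (9) and dominated convergence. The latter converge strongly, by their Neumann series. Under the trace, move the last bounded factor to the front. Left multiplication by a strongly convergent sequence preserves $S^d$ convergence, so the traces converge.

The same argument gives convergence of $\operatorname{Tr}J_x(f(|p|^2+\cdot))$ for each $(x,p)$. By (15), this is dominated by a multiple of $\langle x\rangle^{-d-d\theta}\langle p\rangle^{\alpha d-2m-2d}$, which is integrable because $m>\sigma$. This proves the claim.

Consequently, if (2) holds for every $B_n$, it holds for $B$.

### Step 3: approximation

Three successive approximations in this sense reduce the theorem to Step 1.

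1. Replace $A_0+B$ by $A'+B$, where $A'=\lfloor nA_0\rfloor/n$. The difference is constant, commutes with $w$, and has norm at most $1/n$.

2. Choose an orthonormal eigenbasis of $A'$, and let $\mathsf P_n$ project onto its first $n$ vectors. These projections commute with $\langle A'\rangle$, which defines equivalent norms on all $H_\beta$. So $A'+\mathsf P_nB\mathsf P_n$ approximates $A'+B$. It is the direct sum of a matrix potential and a constant potential. The constant summand has $V=0$ and contributes nothing.

3. For a matrix function $B$, choose a Hermitian polynomial $\widetilde B_n$ within $n^{-2}$ of $B$ in $C^1(\{|x|\le2n\})$. Fix a smooth nondecreasing $\chi$ with $\chi(t)=t$ for $t\le1$ and $\chi(t)=2$ for $t\ge3$. Put
$$B_n(x)=\widetilde B_n\big(n\chi(|x|/n)\,x/|x|\big).$$
For $|x|\ge n$, its gradient is $O(1/|x|)$. Its radial derivative is $O(n^{-1-\delta})$ there, and vanishes for $|x|\ge3n$. So $B_n\to B$, and $B_n$ is as in Step 1.

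This proves (2) and (3).

Finally, suppose $B(0)=0$. Integrating (H2) along rays shows that $w^\beta Bw^{-\beta-\alpha}$ is bounded in $S^d$. So $(1-\phi)B$ satisfies (H1) and (H2), and the three approximations remain valid with a factor $1-\phi$ in front of $B$ and its approximants.

At the last stage, $B_n$ and $(1-\phi)B_n$ differ by a $C_c^\infty$ function, so they have the same $\operatorname{Tr}T(f)$ by Step 1. Passing to the limits, $\xi$ is unchanged. So is $\eta$, by taking Laplace transforms in (3). The theorem is proved. ∎

## 7. Comparison with Fürst's statement

[F2, Theorem 3.14] asserts (2) and (3), with $\xi=-\Xi'$ and
$$\eta\in\langle\lambda\rangle^NL^1,\qquad\xi\in\langle\lambda\rangle^{N+d/2}L^1,\qquad\Xi\in\langle\lambda\rangle^{N+1}L^1.\tag{21}$$
There $\eta$ is defined by (1) for the potential $A_0+(1-\phi)B$, and $\Xi$ by $\operatorname{Tr}T(f)=\int_0^\infty f^{(d+1)}\Xi$. These identities for $f\in C_c^\infty(\mathbb R)$ determine both functions. So his $\eta$ is ours, and $\Xi(\lambda)=-\int_0^\lambda\xi$.

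**The printed statement holds if $2N\ge(\alpha+1)d$.** The weights (21) follow from ours by Fubini's theorem. It remains to check that his test functions lie in $\mathcal F$.

By their definition, they and their first $d+1$ derivatives vanish at infinity, and
$$f^{(i)}=O(\langle\lambda\rangle^{d-N-i})\ \ (i\le d),\qquad f^{(d+1)}=O(\langle\lambda\rangle^{-N}),\qquad\langle\lambda\rangle^{N+d/2}f^{(d)}\in L^1.$$
So $2^{j(N-d)}f_j$ has norm $O(1)$ in $C^d$, $O(2^j)$ in $C^{d+1}$, and $O(2^{-j(1+d/2)})$ in $W^{d,1}$. By interpolation, its norm is $O(2^{-5j/4})$ in $W^{d,2}$, and hence $O(2^{-j/80})$ in $W^{q,2}$ for $q=d+\frac{11}{20}$. Since $N-d\ge\sigma$, we have $f\in\mathcal F$.

**Our weights are optimal, and (21) fails for smaller $N$.** Take $r=2^{(d-1)/2}$, so that $\kappa\ne0$. Let $0<c<\alpha d/2$ and $a_n=n^{1/(2c)}$. On $H=\ell^2\otimes\mathbb C^r$ put
$$A_0=\operatorname{diag}(a_n)\otimes1,\qquad B(x)=1\otimes\sum_j\gamma_jv_j(x),\qquad v(x)=\chi(|x|)\,x/|x|.$$
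Here $\chi$ is smooth and nondecreasing, vanishes near $0$, and equals $1$ on $[1,\infty)$.

The function $B$ is smooth and bounded, commutes with $A_0$, and is homogeneous outside the unit ball. Also $w^{-\alpha}\in S^{d'}$ for some $d'<d$. So all hypotheses of [F2] hold, for every admissible $N$.

We have $\eta=\sum\eta_n$, with $\eta_n$ supported in $[(a_n-1)^2,(a_n+1)^2]$. Lemma 1 and the rescaling by $g$ bound $\|\eta_n\|_{L^1}$ uniformly. Moreover,
$$\int\eta_n=\frac1{d!}\int\operatorname{Tr}_{\mathbb C^r\otimes\mathbb C^r}V^d\,dx=\kappa^2\int\det\nabla v\,dx=\kappa^2\operatorname{vol}\{|x|\le1\}\ne0.$$
Thus $\int_0^\lambda\eta\sim C\lambda^c$, and (3) gives $\Xi(\lambda)\sim C'\lambda^{c+d/2}$, with $C,C'\ne0$.

Since $c$ can be arbitrarily close to $\alpha d/2$, neither exponent in our theorem can be lowered. The first two claims in (21) fail if $2N<\alpha d$, and the third fails if $2N<(\alpha+1)d$. For example, all three fail for the admissible values $d=3$, $\alpha=N=1$.

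## 8. The index formula

For completeness we deduce Fürst's second result, [F2, Theorem 4.4], essentially as he does. Put $k=(d-1)/2$.

**Corollary.** *Suppose that $\eta$ is $k$ times weakly differentiable, with $\eta^{(j)}(0)=0$ for $j<k$. Then $\xi$ is $d-1$ times weakly differentiable, and*
$$\xi^{(d-1)}(\lambda)=-\frac{(4\pi)^{-k}}\pi\int_0^\lambda(\lambda-\mu)^{-1/2}\eta^{(k)}(\mu)\,d\mu.$$
*Suppose also that $\eta^{(k)}\in e^{t\lambda}L^1$ for some $t>0$, and that $\ell(u)=u\eta^{(k)}(u^2)$ has a right Lebesgue point at $0$ with value $L$. Then $\xi^{(d-1)}\in e^{t\lambda}L^1$ has a right Lebesgue point at $0$, and the partial Witten index $-\xi^{(d-1)}(0+)$ equals $(4\pi)^{-k}L$.*

*Proof.* Let $\mathcal I^s$ denote Riemann–Liouville integration. Then (3) says $\xi=-2(4\pi)^{-d/2}\mathcal I^{d/2}\eta$, and $\eta=\mathcal I^k\eta^{(k)}$. Since $d/2+k=(d-1)+\frac12$, the formula follows. Young's inequality gives the exponential weight.

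Substitute $\mu=u^2$ and use $\int_0^{\sqrt\lambda}(\lambda-u^2)^{-1/2}du=\pi/2$. This gives
$$\frac1h\int_0^h\big|\xi^{(d-1)}+(4\pi)^{-k}L\big|\,d\lambda\lesssim\frac1{\sqrt h}\int_0^{\sqrt h}|\ell(u)-L|\,du\to0\qquad(h\to0).\qquad∎$$
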